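\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bS}{\mathbf S}
\newcommand{\bY}{\mathbf Y}
\newcommand{\calE}{\mathcal E}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\wb}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\dm}{\,\mathrm{d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
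\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}
\title[Fisher--Hartwig asymptotics]{Fisher--Hartwig Asymptotics for Truncated Toeplitz Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the second term in the Szeg\H{o} Limit Theorem for truncated Toeplitz operators whose symbols have jumps or power singularities, with no assumption on the zeros of the finite Blaschke product $B$. The Fisher--Hartwig term $(\alpha^2-\beta^2)\log N$ is replaced by the integral of an explicit function of $|B|$ along the hyperbolic geodesic ending at the singularity. The remainder is controlled by the radial variation of $B$, and its absolute mean over the position of the singularity is bounded independently of $B$. We characterize the sequences for which the classical exponents survive, and show that they can fail even when the Strong Szeg\H{o} Limit Theorem holds in its classical form.
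\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disk, $\T$ its boundary and $H^2$ the Hardy space. For $\varphi\in L^1(\T)$ we write $T_N(\varphi)=\{\wh\varphi(j-k)\}_{j,k=0}^{N-1}$. If $\varphi=e^V$ with $V$ smooth, the Strong Szeg\H{o} Limit Theorem says that $e^{-N\wh V(0)}\det T_N(\varphi)$ converges. Jumps, zeros and poles of the symbol contribute powers of $N$ instead. By a \emph{Fisher--Hartwig symbol} we will mean a function
\begin{equation}\label{eq:symbol}
\varphi=e^V\prod_{j=1}^m\varphi_{\alpha_j,\beta_j,t_j},\qquad
\varphi_{\alpha,\beta,t}=(1-\wb tz)^{\alpha+\beta}(1-t\wb z)^{\alpha-\beta},
\end{equation}
where the $t_j\in\T$ are distinct, $V$ is continuous and piecewise smooth, and each pair $(\alpha_j,\beta_j)$ is \emph{admissible}:
$$
-\tfrac12<\alpha_j<\tfrac12,\qquad |\Re\beta_j|<\tfrac12 .
$$
We use principal branches, so that $\varphi_{\alpha,\beta,t}(te^{ix})=|1-e^{ix}|^{2\alpha}e^{i\beta(x-\pi)}$ for $0<x<2\pi$. This also fixes $\log\varphi$. Put $a_j=\alpha_j+\beta_j$, $b_j=\alpha_j-\beta_j$ and $V_\pm=\sum_{\pm k>0}\wh V(k)z^k$.

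\begin{theoremA}[Fisher--Hartwig formula]\label{thm:FH}
Let $\varphi$ be a Fisher--Hartwig symbol with $V\in C^\infty(\T)$. Then
$$
\det T_N(\varphi)\sim E(\varphi)\,e^{N\wh V(0)}\prod_{j=1}^mN^{\alpha_j^2-\beta_j^2},
$$
where, with $G$ the Barnes function,
$$
E(\varphi)=e^{\sum_{k\geq1}k\wh V(k)\wh V(-k)}\prod_{j\neq k}(1-\wb{t_j}t_k)^{-a_jb_k}
\prod_j\frac{G(1+a_j)G(1+b_j)}{e^{b_jV_+(t_j)+a_jV_-(t_j)}G(1+2\alpha_j)}.
$$
\end{theoremA}

The power law was conjectured by Fisher and Hartwig \cite{FH}. After work of Widom \cite{Widom} and Basor \cite{Basor1}, it was proved in this range by B\"ottcher and Silbermann \cite{BS}; see \cite{Ehrhardt,DIK} for general parameters. For symbols with jumps, the corresponding term of order $\log N$ in $\Tr f(T_N(\varphi))$ was found by Basor \cite{Basor2}, following Landau and Widom \cite{LW}.

Now let $B$ be a finite Blaschke product and $K_B=H^2\ominus BH^2$ its model space. The \emph{truncated Toeplitz operator} $T_B(\varphi)$ on $K_B$ is defined by $(T_B(\varphi)f,h)=\int_\T\varphi f\wb h\dm\zeta$. The choice $B=z^N$ gives $T_N(\varphi)$. We normalize its determinant by setting
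$$
D_B(\varphi)=\det T_B(\varphi)\,\exp\Big(-\int_\T\log\varphi(\zeta)\,|B'(\zeta)|\dm\zeta\Big).
$$

First order Szeg\H{o} theorems for these operators are due to Strouse, Timotin and Zarrabi \cite{STZ} and to Miheisi and O'Loughlin \cite{MO}, whose paper is our starting point. For regular symbols the second order is known from the work of B\"ottcher \cite{Bottcher}: if $B_N$ has as zeros the first $N$ terms of a sequence $\{\lambda_j\}$, then $D_{B_N}(e^V)$ converges, and the limit is the classical one when $\sum(1-|\lambda_j|)=\infty$. For singular symbols, the closest result we know of is that of Blackstone, Charlier and Lenells \cite{BCL} on Toeplitz determinants with a varying analytic weight. Their setting corresponds to zeros which stay in a compact subset of $\D$, and the exponents there are the classical ones.

We allow arbitrary zeros, and the answer then takes a different form. The paper has two goals.
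\begin{enumerate}[topsep=2pt,itemsep=3pt]
\item We give explicit second order formulas for determinants and traces which hold uniformly over all finite Blaschke products (Theorems \ref{thm:main} and \ref{thm:trace}).
\item We determine exactly when the exponents of Theorem \ref{thm:FH} persist, and give a condition under which its constant does too (Theorems \ref{thm:exponents} and \ref{thm:constant}).
\end{enumerate}

Our argument begins with a version for singular symbols of B\"ottcher's Borodin--Okounkov identity \cite{Bottcher}. Weighted spaces are used as in \cite{BS}, and the idea of moving the Hankel operators in such an identity onto branch cuts comes from Basor and Widom \cite{BW}. The main new step is to extend the resulting operators from Blaschke products to the whole unit ball of $H^\infty$, which is compact and convex. There the determinant has a local density, which can be computed on constant functions and expanded around them.

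\subsection{Notation}
The following conventions apply in all sections.
\begin{enumerate}[label=\arabic*.]
\item Constants denoted by $C$, or implied by $O(\cdot)$, may vary between occurrences but never depend on $B$ or on the function $\theta\in\calS$.
\item $\calS$ is the closed unit ball of $H^\infty$ with the topology of locally uniform convergence. It is compact and metrizable, and by Carath\'eodory's theorem the finite Blaschke products are dense in it.
\item Integrals over $\T$ are taken with respect to normalized Lebesgue measure. Hyperbolic length on a radius is $\dm\ell(r)=2\dm r/(1-r^2)$.
\item Piecewise smooth means $C^3$, up to the endpoints, on each of finitely many arcs covering $\T$.
\item A symbol is \emph{sectorial} if $|\varphi|\leq C\Re(\eta\varphi)$ almost everywhere for some $\eta\in\T$.
\item $\conv\calR(\varphi)$ is the closed convex hull of the essential range of $\varphi$, and $\bS_1$ is the trace class.
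\end{enumerate}

\section{Main results}

For a finite Blaschke product $B$ and $t\in\T$ we set
$$
L_B(t)=\int_0^1\big(1-|B(rt)|^2\big)\dm\ell(r),\qquad v_B(t)=\int_0^1|B'(rt)|\dm r .
$$
If $B=z^N$, then $L_B(t)=\log N+O(1)$ and $v_B(t)=1$.

\subsection{The Fisher--Hartwig formula for arbitrary zeros}

For an admissible pair $(\alpha,\beta)$ and $0\leq c\leq1$, define
\begin{equation}\label{eq:Omega}
\Omega_{\alpha,\beta}(c)=\alpha^2-\sigma^2,\quad\text{where}\quad
\sin^2\pi\sigma=c^2\sin^2\pi\alpha+(1-c^2)\sin^2\pi\beta
\end{equation}
and $|\Re\sigma|<\frac12$. The right hand side of the last equation lies in $\C\setminus[1,\infty)$, so $\sigma^2$ is well defined and analytic in $c^2$. Note that $\Omega_{\alpha,\beta}(0)=\alpha^2-\beta^2$ and $\Omega_{\alpha,\beta}(1)=0$.

\begin{theorem}\label{thm:main}
Let $\varphi$ be a Fisher--Hartwig symbol. There is a continuous function $\calE_\varphi$ on $\calS$, with $\calE_\varphi(0)\neq0$, such that for every finite Blaschke product $B$
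$$
D_B(\varphi)=\calE_\varphi(B)\prod_{j=1}^m\exp\Big(\int_0^1\Omega_{\alpha_j,\beta_j}\big(|B(rt_j)|\big)\dm\ell(r)+R_{\alpha_j,\beta_j}(B,t_j)\Big).
$$
The remainders depend only on the indicated data and satisfy
\begin{equation}\label{eq:remainder}
|R_{\alpha,\beta}(B,t)|\leq C\big(1+v_B(t)\big),\qquad \int_\T|R_{\alpha,\beta}(B,t)|\dm t\leq C .
\end{equation}
If $\varphi$ is sectorial, then $\calE_\varphi$ has no zeros.
\end{theorem}

Suppose that $\varphi$ is sectorial, or that $B$ is close to $0$ in $\calS$. Then the explicit integrals determine $D_B(\varphi)$ up to a bounded factor, for all positions of the singularities outside a set of small measure, whatever the number and location of the zeros of $B$.

\begin{remark}
\begin{enumerate}[leftmargin=*]
\item Exceptional positions do occur, and the first bound in \eqref{eq:remainder} can be attained up to a constant; see Remark \ref{rem:sharp}.
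\item We do not treat $\alpha\geq\frac12$ or non-real $\alpha$, and some restriction is necessary. For instance, a direct computation gives $D_B(|z-t|^2)=1+|B'(t)|$. Testing on $B=(z^N-c)/(1-cz^N)$ shows that a formula of the above type for $\alpha=1$ would need $\Re\Omega(c)=1$ for all $c<1$, and then the integral diverges.
\end{enumerate}
\end{remark}

\subsection{The second term in the Szeg\H{o} Limit Theorem}

For $0\leq c\leq1$ and $0<x<1$, let
$$
\rho_c(x)=\frac{\sqrt{1-c^2}}{2\pi^2x(1-x)}\,\frac{|2x-1|}{\sqrt{(2x-1)^2-c^2}}\quad\text{if }|2x-1|>c,
$$
and $\rho_c(x)=0$ otherwise. Then $\int_0^1x(1-x)\rho_c(x)\dm x=(1-c^2)/(2\pi^2)$. Put
$$
U_c(f;w_0,w_1)=\int_0^1\big[f((1-x)w_0+xw_1)-(1-x)f(w_0)-xf(w_1)\big]\rho_c(x)\dm x .
$$

\begin{theorem}\label{thm:trace}
Let $\varphi$ be piecewise smooth with jumps at $t_1,\dots,t_m$, and let $f$ be analytic on a neighbourhood of $\conv\calR(\varphi)$. Then for every finite Blaschke product $B$,
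\begin{multline*}
\Tr f(T_B(\varphi))=\int_\T f(\varphi(\zeta))|B'(\zeta)|\dm\zeta\\
+\sum_{j=1}^m\int_0^1U_{|B(rt_j)|}\big(f;\varphi(t_j+),\varphi(t_j-)\big)\dm\ell(r)+e_f(B),
\end{multline*}
where
$$
|e_f(B)|\leq C\Big(1+\sum_{j}v_B(t_j)\Big),\qquad\int_\T\big|e_f\big(B(\tau\,\cdot)\big)\big|\dm\tau\leq C .
$$
\end{theorem}

\begin{remark}
The first term on the right is the one found in \cite{MO}. When $\varphi$ is the indicator function of an arc, the second describes the eigenvalues away from $0$ and $1$. Indeed, let $f\in C_c(0,1)$. Approximating $f(x)/(x(1-x))$ by polynomials gives, for each $\delta>0$,
$$
|e_f(B)|\leq\delta\sum_jL_B(t_j)+C_\delta\Big(1+\sum_jv_B(t_j)\Big).
$$
The function $\rho_0$ is the Landau--Widom density. The part of a radius where $|B|=c>0$ contributes instead a density with a gap of length $c$ around $\frac12$. Similar formulas arise for free fermions scattered by a defect \cite{EP,GKMO}; here $\sqrt{1-|B|^2}$ plays the part of a scattering amplitude which varies with the scale.
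\end{remark}

\subsection{When the classical formula survives}

In the next two theorems $\{B_N\}$ is any sequence of finite Blaschke products. They need not divide one another.

\begin{theorem}\label{thm:exponents}
Let $t\in\T$ and suppose that $L_{B_N}(t)\to\infty$. The following are equivalent:
\begin{enumerate}[label=(\alph*),itemsep=4pt]
\item\label{ex-1} There are numbers $n_N\to\infty$ such that for all admissible $(\alpha,\beta)$,
$$
\frac{\log|D_{B_N}(\varphi_{\alpha,\beta,t})|}{\log n_N}\to\Re(\alpha^2-\beta^2);
$$
\item\label{ex-2} $\displaystyle\int_0^1|B_N(rt)|^2\big(1-|B_N(rt)|^2\big)\dm\ell(r)=o\big(L_{B_N}(t)\big)$;
\item\label{ex-3} Statement \ref{ex-1} holds with $\log n_N=L_{B_N}(t)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:constant}
Let $\varphi$ be a Fisher--Hartwig symbol with $m\geq1$ and $V\in C^\infty(\T)$. Suppose that for each $j$ there are numbers $n_{N,j}\to\infty$ such that
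\begin{equation}\label{eq:profile}
\int_0^1\Big||B_N(rt_j)|^2-r^{2n_{N,j}}\Big|\dm\ell(r)\to0 .
\end{equation}
Then $D_{B_N}(\varphi)\sim E(\varphi)\prod_jn_{N,j}^{\alpha_j^2-\beta_j^2}$, with $E(\varphi)$ as in Theorem \ref{thm:FH}.
\end{theorem}

\begin{remark}
Let $B_N$ have zeros $\lambda_0,\dots,\lambda_{N-1}$, where $\sum(1-|\lambda_k|)=\infty$ and the $\lambda_k$ do not accumulate at $t_j$. Then \eqref{eq:profile} holds with $n_{N,j}=n:=|B_N'(t_j)|$. This is because $-\log|B_N(rt_j)|$ is at least $n(1-r)/C$ for all $r$, and equals $n(1-r)(1+O(1-r))$ for $r$ near $1$.
\end{remark}

The condition $\sum(1-|\lambda_k|)=\infty$ is all that is needed in \cite{Bottcher,STZ}. By itself it does not give even the classical exponents.

\begin{proposition}\label{prop:example}
Fix $d>0$. Let $\{\lambda_j\}$ list the zeros of $z^{2^k}-(1-1/k)^d$, $k\geq2$, in order of increasing $k$, and let $B_N$ have the first $N$ of them as its zeros. Then $\sum(1-|\lambda_j|)=\infty$, but as functions of $t$,
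$$
\frac{\log|D_{B_N}(\varphi_{\alpha,\beta,t})|}{\log N}\to\Re\int_0^1\Omega_{\alpha,\beta}(x^d)\dm x\quad\text{in }L^1(\T).
$$
\end{proposition}

For example, the exponent for $|z-t|^{2\alpha}$ is $\alpha^2-\pi^{-2}\int_0^1\arcsin^2(x^d\sin\pi\alpha)\dm x$.

\section{Preliminaries}

We collect here the standard facts that will be needed. We refer to \cite{GMR} for model spaces, to \cite{Garnett} for Hardy spaces and weights, and to \cite{Simon} for traces and determinants.

\subsection{Weighted Hardy spaces}\label{subsec:weights}

Fix $t_1,\dots,t_m$. For $\gamma\in(-\frac12,\frac12)^m$, let $L^2_\gamma$ be the space with norm $\norm f_\gamma=\norm{f\prod|z-t_j|^{\gamma_j}}_{L^2(\T)}$. The weight satisfies the $A_2$ condition, so the Riesz projection $P$ is bounded on $L^2_\gamma$. Its range $H^2_\gamma$ is the closure of the polynomials. The pairing $(f,h)=\int_\T f\wb h\dm\zeta$ identifies the dual of $H^2_\gamma$ with $H^2_{-\gamma}$. We write $T(\psi)f=P(\psi f)$ and $k_w=(1-\wb wz)^{-1}$.

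Let $\psi$ be outer with $|\psi|\asymp\prod|z-t_j|^{\gamma_j-\gamma_j'}$. By Smirnov's theorem, $\psi H^2_\gamma=H^2_{\gamma'}$ and $\wb\psi(I-P)L^2_\gamma=(I-P)L^2_{\gamma'}$. Hence $T(\psi)$ and $T(\wb\psi)$ are isomorphisms from $H^2_\gamma$ onto $H^2_{\gamma'}$, with inverses $T(1/\psi)$ and $T(1/\wb\psi)$. The operator $T(\wb\psi)$ maps $K_B$ to itself, and its eigenvalues there are $\wb{\psi(\lambda)}$, where $\lambda$ runs over the zeros of $B$.

The projection onto $K_B$ is $P_B=I-T(B)T(\wb B)$, so $\norm{P_B}\leq C$ on $H^2_\gamma$. On $\T$, the function $|B'|$ is the sum of the Poisson kernels at the zeros of $B$.

\subsection{Convolution operators}\label{subsec:conv}

For $|\Re\beta|<\frac12$, let $C_\beta$ be the operator on $L^2(\R)$ with kernel
$$
C_\beta(s,s')=\frac{e^{\beta(s-s')}}{2\pi\cosh\frac{s-s'}2}.
$$
It is the Fourier multiplier with symbol $1/\cosh\pi(\xi+i\beta)$. If $h$ is bounded and decays exponentially, then $hC_\beta$ and $C_\beta h$ are trace class \cite[Theorem 4.5]{Simon}.

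Let $1_\pm$ be the indicator functions of the two half-lines, and write $X^+$ for the compression of an operator $X$ to $L^2(0,\infty)$. For small $\eta>0$ we have $1_\pm C_\beta1_\mp=1_\pm e^{-\eta|s|}C_{\beta\pm\eta}e^{-\eta|s|}1_\mp$. Hence $[1_+,C_\beta]\in\bS_1$.

We will also use the identity
\begin{equation}\label{eq:integral}
\frac1{2\pi}\int_\R\log\Big(1-\frac{\sin^2\pi\sigma}{\cosh^2\pi\xi}\Big)\dm\xi=-\sigma^2,\qquad|\Re\sigma|<\tfrac12 .
\end{equation}
To check it, differentiate in $\sigma$ and use $\int_\R(\cosh x+\cos y)^{-1}\dm x=2y/\sin y$.

\subsection{Profiles and families of operators}

The \emph{profile} of $\theta\in\calS$ is the function $g(s)=\theta(\tanh\frac s2)$, $s\in\R$. The Schwarz--Pick lemma and Cauchy's estimates give
\begin{equation}\label{eq:SP}
|g'|\leq\tfrac12(1-|g|^2),\qquad|g''|\leq C(1-|g|^2).
\end{equation}
In particular $1-|g|^2$ changes by at most a factor $e$ on any unit interval. For $t\in\T$ and $r=\tanh\frac s2$, set
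$$
\theta_{t,s}(z)=\theta\Big(t\,\frac{z+r}{1+rz}\Big).
$$
If $g$ is the profile of $\theta_{t,0}$, then $g(\cdot+s)$ is the profile of $\theta_{t,s}$. Note also that $\dm\ell(r)=\dm s$.

By a \emph{family} we mean a uniformly bounded operator function $\theta\mapsto X_\theta$ on $\calS$ such that $X_\theta$ and $X_\theta^*$ are strongly continuous. Families form a Banach algebra. If the inverses $X_\theta^{-1}$ exist and are uniformly bounded, they also form a family. We write $X_\theta\equiv\widetilde X_\theta$ if $\theta\mapsto X_\theta-\widetilde X_\theta$ is a continuous map into $\bS_1$. This relation is preserved by products of families and, by Duhamel's formula, by exponentials.

\section{Proofs}

\subsection{A determinant on the radii}

Let $\varphi$ be as in \eqref{eq:symbol}, and put $\gamma=(\Re\beta_j)_j$ and
$$
\varphi_+=e^{\wh V(0)+V_+}\prod_j(1-\wb{t_j}z)^{a_j},\qquad
\varphi_-=e^{V_-}\prod_j(1-t_j\wb z)^{b_j},\qquad u=\frac{\varphi_+}{\varphi_-}.
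$$
Since $V$ is Lipschitz, $V_+$ and $\wb{V_-}$ are H\"older continuous of order $\frac12$ on $\wb\D$. Multiplication by $u$ maps $L^2_\gamma$ onto $L^2_{-\gamma}$, so $\Gamma=Pu^{-1}(I-P)u$ is bounded on $H^2_\gamma$.

\begin{lemma}\label{lem:BO}
The operator $I-\Gamma$ is invertible, and
$$
D_B(\varphi)=\det\big[(I-\Gamma)^{-1}\big(I-\Gamma T(B)T(\wb B)\big)\big].
$$
If $\varphi$ is sectorial, then $\norm{(I-\Gamma T(B)T(\wb B))^{-1}}\leq C$.
\end{lemma}

\begin{proof}
Write $\alpha=(\alpha_j)_j$. By \S\ref{subsec:weights}, the operator
$$
M=T(\varphi_+^{-1})T(\varphi_-)T(\varphi_+)T(\varphi_-^{-1})
$$
is a composition of isomorphisms $H^2_\gamma\to H^2_\alpha\to H^2_{-\gamma}\to H^2_{-\alpha}\to H^2_\gamma$. Its inverse is $T(1/u)T(u)=I-\Gamma$. For $f,h\in K_B$ we have
\begin{equation}\label{eq:form}
(Mf,h)=\int_\T\varphi\;T(1/\varphi_-)f\;\wb{T(1/\wb{\varphi_+})h}\dm\zeta .
\end{equation}
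The eigenvalues of $T(1/\varphi_-)$ and $T(1/\wb{\varphi_+})$ on $K_B$ are known, and they give $\det(P_BM|_{K_B})=D_B(\varphi)$. On the other hand,
$$
(I-\Gamma)^{-1}\big(I-\Gamma T(B)T(\wb B)\big)=MP_B+(I-P_B),
$$
which is block triangular with diagonal blocks $P_BM|_{K_B}$ and $I$. This proves the identity.

Now let $\varphi$ be sectorial and $f\in K_B$. Put $F=T(1/\varphi_-)f$ and $h=T(\wb{\varphi_+})F$. Then $h\in K_B$ and $\norm f_\gamma\asymp\norm F_\alpha\asymp\norm h_{-\gamma}$. By \eqref{eq:form},
$$
|(P_BMf,h)|=\Big|\int_\T\varphi|F|^2\dm\zeta\Big|\geq C^{-1}\norm F_\alpha^2 .
$$
Thus $P_BM|_{K_B}$ has a uniformly bounded inverse, and so does the triangular operator above.
\end{proof}

For an admissible pair $(\alpha,\beta)$ and $\theta\in\calS$ with profile $g$, define an operator on $L^2(\R)$ by
$$
A_\theta=\kappa\,C_\beta\,g\,C_{-\beta}\,\wb g,\qquad
\kappa=\sin\pi(\alpha+\beta)\sin\pi(\alpha-\beta)=\sin^2\pi\alpha-\sin^2\pi\beta .
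$$
We write $A_{j,\theta}$ for this operator when the pair is $(\alpha_j,\beta_j)$ and $\theta$ is replaced by $\theta_{t_j,0}$.

\begin{lemma}\label{lem:radial}
There is a family $\bA_\theta$ on a space $\mathcal H_0\oplus\bigoplus_{j}L^2(0,\infty)$, with $\bA_0=0$, such that the following hold:
\begin{enumerate}[label=(\alph*),itemsep=4pt]
\item\label{rad-1} $I-\bA_1$ is invertible. For each finite Blaschke product $B$, the operator $\bA_B-\bA_1$ has finite rank and
$D_B(\varphi)=\det[(I-\bA_1)^{-1}(I-\bA_B)]$.
\item\label{rad-2} If $\varphi$ is sectorial, then $\norm{(I-\bA_\theta)^{-1}}\leq C$ for all $\theta\in\calS$.
\item\label{rad-3} $\bA_\theta\equiv0\oplus\bigoplus_jA_{j,\theta}^+$.
\end{enumerate}
Moreover, for every admissible pair,
\begin{equation}\label{eq:stable}
\norm{(I-xA_\theta)^{-1}}\leq C\qquad(\theta\in\calS,\ 0\leq x\leq1).
\end{equation}
\end{lemma}

\begin{proof}
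\textbf{Step 1: extension into the disk.}
Use the coordinates $z=e^{ix-y}$, regard $V$ as a function of $x$, and set
$$
\widetilde V=2V(x)-\tfrac{1-i}2V(x+y)-\tfrac{1+i}2V(x-y).
$$
This is a Lipschitz extension of $V$, and
$$
(\partial_x+i\partial_y)\widetilde V=2V'(x)-V'(x+y)-V'(x-y)=O(y^2+1_\Sigma),
$$
where $\Sigma$ is the set where $x$ is within distance $y$ of a break point of $V$.

Let $\mu_0$ be the measure $(y+y^{-1}1_\Sigma)\dm x\dm y$ on $0<y<1$. Let $\mu$ be the sum of $\mu_0$ and hyperbolic length on the radii $(0,t_j)$. Parametrizing each radius by $s$, we have $L^2(\mu)=L^2(\mu_0)\oplus\bigoplus_jL^2(0,\infty)$.

Choose a smooth function $\chi(y)$ equal to $1$ for $y\leq\frac12$ and to $0$ for $y\geq1$. Put
$$
W=\prod_j(1-\wb{t_j}z)^{\beta_j},\qquad
\widetilde u=\chi\,e^{2\wh V(0)+2V_+-\widetilde V}\prod_j(1-\wb{t_j}z)^{a_j}(1-t_j/z)^{-b_j}.
$$
Then $\widetilde u=u$ on $\T$ and $|\widetilde u|\leq C|W|^2$. Off the radii we have $|\wb\partial\widetilde u|\leq C|W|^2(y^2+1_\Sigma)$.

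Let $f$ be a polynomial, and apply Stokes' theorem to $\widetilde uf\dm z$ on the disk slit along the radii. Small arcs around $t_j$ contribute nothing in the limit, because $2\gamma_j>-1$. We obtain
\begin{equation}\label{eq:p}
\int_\T zuf\dm\zeta=\int_\D f\,p\,(1-|z|^2)W^2\dm\mu
\end{equation}
for a bounded function $p$. The jump of $\widetilde u$ across the $j^{\mathrm{th}}$ radius contributes the measure
$$
\frac{t_j\sin\pi b_j}\pi\,(1-r)^{2\beta_j}\big(u_j+O(\sqrt{1-r})\big)\dm r,
$$
where $u_j\neq0$ is the value at $t_j$ of $u(1-\wb{t_j}z)^{-a_j}(1-t_j\wb z)^{b_j}$.

The function $1/\wb u$ has the same form as $u$, with $a_j,b_j,u_j$ replaced by $\wb{b_j},\wb{a_j},1/\wb{u_j}$. So there is also a bounded function $q$ such that
\begin{equation}\label{eq:q}
\int_\T u^{-1}\,\wb{zf}\dm\zeta=\int_\D\wb f\,q\,(1-|z|^2)W^{-2}\dm\mu .
\end{equation}
Since $(1-r^2)\dm\ell=2\dm r$, on the $j^{\mathrm{th}}$ radius we have
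\begin{equation}\label{eq:pq}
p=p_j+O(e^{-s/2}),\quad q=q_j+O(e^{-s/2}),\quad 4\pi^2p_jq_j=\sin\pi a_j\sin\pi b_j .
\end{equation}

\textbf{Step 2: factorization of $\Gamma$.}
Define $J:H^2_\gamma\to L^2(\mu)$ and $J_*:H^2_{-\gamma}\to L^2(\mu)$ by
$$
Jf=\sqrt{1-|z|^2}\,Wf,\qquad J_*h=\sqrt{1-|z|^2}\,h/\wb W .
$$
Here $Wf$ and $h/W$ belong to $H^2$. Both maps are therefore bounded, by the Fej\'er--Riesz inequality and the finiteness of $\mu_0$. Let $J':L^2(\mu)\to H^2_\gamma$ be the adjoint of $J_*$. Then $S=JJ'$ has kernel
$$
S(z,w)=\frac{W(z)}{W(w)}\,\frac{\sqrt{(1-|z|^2)(1-|w|^2)}}{1-z\wb w}.
$$
Let $S^{\mathsf T}$ be the operator with the transposed kernel.

By continuity, \eqref{eq:p} holds for products of two functions in $H^2_\gamma$, and \eqref{eq:q} for products of two functions in $H^2_{-\gamma}$. Given $f\in H^2_\gamma$, write $(I-P)(uf)=\wb{zF}$ with $F\in H^2_{-\gamma}$. Then $\wb{F(w)}=\int_\T zufk_w\dm\zeta$, and \eqref{eq:p} gives $\wb{J_*F}=S^{\mathsf T}pJf$. For $h\in H^2_{-\gamma}$, \eqref{eq:q} gives
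$$
(\Gamma f,h)=\int_\T u^{-1}\wb{zFh}\dm\zeta=\int_\D q\,\wb{J_*F}\;\wb{J_*h}\dm\mu .
$$
Hence $\Gamma=J'qS^{\mathsf T}pJ$. We now define
$$
X_\theta=qS^{\mathsf T}pJT(\theta)T(\wb\theta),\qquad
\bA_\theta=X_\theta J'=qS^{\mathsf T}p\,\theta S\,\wb\theta .
$$
The last equality holds because $JT(\theta)=\theta J$ and $T(\wb\theta)J'=J'\wb\theta$. By dominated convergence, $\bA_\theta$ is a family.

We have $\Gamma T(\theta)T(\wb\theta)=J'X_\theta$. Whenever $I-J'X_\theta$ is invertible, so is $I-\bA_\theta$, with inverse $I+X_\theta(I-J'X_\theta)^{-1}J'$. In particular $I-\bA_1$ is invertible. Since $X_1-X_B$ has finite rank, Lemma \ref{lem:BO} gives
$$
D_B(\varphi)=\det\big[I+J'(I-\bA_1)^{-1}(X_1-X_B)\big]=\det\big[I+(I-\bA_1)^{-1}(\bA_1-\bA_B)\big].
$$
This is \ref{rad-1}. Lemma \ref{lem:BO} also gives \ref{rad-2} for finite Blaschke products. Uniform lower bounds for $I-\bA_B$ and its adjoint pass to strong limits, so \ref{rad-2} holds on all of $\calS$.

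\textbf{Step 3: trace class terms.}
Let $Q$ be a Whitney square with centre $w$. The map $F\mapsto\sqrt{1-|z|^2}\,F$ from $H^2$ to $L^2(Q,\mu_0)$ has trace norm at most $C\mu_0(Q)^{1/2}$. To see this, expand $F$ in the orthonormal basis
$$
\sqrt{1-|w|^2}\;k_w\cdot\Big(\frac{z-w}{1-\wb wz}\Big)^n,\qquad n\geq0,
$$
whose images decay geometrically on $Q$. There are $O(2^k)$ squares of side $2^{-k}$. Boundedly many of them have mass $O(2^{-k})$, and the rest have mass $O(2^{-3k})$. Thus $\sum_Q\mu_0(Q)^{1/2}<\infty$, and every block of $S$ involving $L^2(\mu_0)$ is trace class.

A block between two different radii has kernel $f_1(r)f_2(r')/(1-rr't_j\wb{t_k})$, with $f_1,f_2\in L^2(\dm\ell)$. The last factor is smooth on $[0,1]^2$, so this block is trace class too.

On the $j^{\mathrm{th}}$ radius, $W=e^{-\beta_js}W_j(s)$, where $W_j^{\pm1}$ are bounded and converge exponentially as $s\to\infty$. The diagonal block of $S$ there is $2\pi W_jC_{-\beta_j}^+W_j^{-1}$. By \S\ref{subsec:conv} it differs from $2\pi C_{-\beta_j}^+$ by a trace class operator. The transpose of $C_{-\beta_j}$ is $C_{\beta_j}$, so \eqref{eq:pq} and \S\ref{subsec:conv} now give \ref{rad-3}.

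\textbf{Step 4: the operator on the line.}
Consider $\varphi=\varphi_{\alpha,\beta,1}\,\varphi_{-\alpha,-\beta,-1}$. On the two semicircles it equals $|\frac{1-z}{1+z}|^{2\alpha}e^{\mp i\pi\beta}$, so it is sectorial. In this case
$$
u=\Big(\frac{1-z}{1+z}\Big)^{\alpha+\beta}\Big(\frac{z-1}{z+1}\Big)^{\beta-\alpha}
$$
is already analytic in $\D\setminus(-1,1)$. Thus \eqref{eq:p} and \eqref{eq:q} hold with $\mu$ equal to hyperbolic length on $(-1,1)$ and with the constants
$$
p=\frac{\sin\pi(\alpha-\beta)}{2\pi},\qquad q=\frac{\sin\pi(\alpha+\beta)}{2\pi}.
$$
Since $W=e^{-\beta s}$ on $(-1,1)$, we get $S=2\pi C_{-\beta}$ and $\bA_\theta=A_\theta$. Step 2 therefore gives \eqref{eq:stable} for $x=1$. The general case follows because $xA_\theta=A_{\sqrt x\,\theta}$.
\end{proof}

\subsection{The local density}

Fix an admissible pair. We first show, by the method of Combes and Thomas \cite{CT}, that the inverses in \eqref{eq:stable} decay away from the diagonal.

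For small $\eta\in\C$, replace $C_{\pm\beta}$ by $C_{\pm\beta+\eta}$ in the definition of $A=A_\theta$. This changes $A$ by $O(|\eta|)$ in norm, so \eqref{eq:stable} persists. The kernel of $A$ is continuous, and its rows and columns are bounded and continuous as $L^2$-valued functions. Hence
$$
Z=(I-xA)^{-1}-I=xA+x^2A(I-xA)^{-1}A
$$
has a continuous kernel which is bounded by $C|\kappa|$ and analytic in $\eta$. For imaginary $\eta$, and therefore for all small $\eta$, the replacement multiplies this kernel by $e^{\eta(s-s')}$. Taking $\eta=\pm\eps_0$ with $\eps_0>0$ small, we find that for the original operator
\begin{equation}\label{eq:decay}
|Z(s,s')|\leq C|\kappa|e^{-\eps_0|s-s'|}.
\end{equation}

By \eqref{eq:stable} and \eqref{eq:decay}, the principal logarithm
$$
Y_\theta=\log(I-A_\theta)=-\int_0^1A_\theta(I-xA_\theta)^{-1}\dm x
$$
is a family of operators with continuous kernels. We define
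$$
\omega(\theta)=\omega_{\alpha,\beta}(\theta)=\alpha^2-\beta^2+Y_\theta(0,0).
$$
Fix $\eps>0$ much smaller than $\eps_0$. Let $\varpi$ be the measure $\delta_0+e^{-\eps|s|}\dm s$ on $\R$, and put $w_\beta(s)=e^{-2\beta s}/(4\pi^2\cosh^2\frac s2)$.

\begin{lemma}\label{lem:density}
The function $\omega$ is continuous on $\calS$. Let $\theta\in\calS$ have profile $g$, and put $c=g(0)$. Then:
\begin{enumerate}[label=(\alph*),itemsep=4pt]
\item\label{den-1} $\omega(c)=\Omega_{\alpha,\beta}(|c|)$ and $|\omega(\theta)-\omega(c)|\leq C\int|g'|\dm\varpi$.
\item\label{den-2} $|\omega(\theta)|\leq C\int(1-|g|^2)\dm\varpi$ and $|\omega(\theta)-\omega(0)|\leq C\int|g|^2\dm\varpi$.
\item\label{den-3} There are functions $Q_1(x,s)$ and $Q_2(x,s)$ on $[0,1]\times\R$, real if $\beta$ is real, with $|Q_i|+|\partial_xQ_i|\leq Ce^{-\eps|s|}$ and
\begin{multline*}
\omega(\theta)-\omega(c)=\int_\R\Big[\wb c\,Q_1(|c|^2,s)(g(s)-c)+c\,Q_2(|c|^2,s)\wb{(g(s)-c)}\Big]\dm s\\
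+O\Big(\int|g'|^2\dm\varpi\Big).
\end{multline*}
\item\label{den-4} Locally uniformly in $(\alpha,\beta)$,
$$
\omega(\theta)=\kappa\int_\R w_\beta(s)\big(1-g(s)\wb c\big)\dm s+O\Big(|\kappa|^2\int(1-|g|^2)\dm\varpi\Big).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $I-A_c$ is a Fourier multiplier with symbol
$$
1-\frac{|c|^2\kappa}{\cosh^2\pi\xi-\sin^2\pi\beta}=\frac{\cosh^2\pi\xi-\sin^2\pi\sigma}{\cosh^2\pi\xi-\sin^2\pi\beta},
$$
where $\sigma$ corresponds to $|c|$ as in \eqref{eq:Omega}. By \eqref{eq:integral}, $Y_c(0,0)=\beta^2-\sigma^2$. Thus $\omega(c)=\Omega_{\alpha,\beta}(|c|)$.

Let $\widetilde\theta\in\calS$ have profile $\widetilde g$. The resolvent identity gives
\begin{equation}\label{eq:difference}
Y_\theta-Y_{\widetilde\theta}=-\int_0^1(I-xA_\theta)^{-1}(A_\theta-A_{\widetilde\theta})(I-xA_{\widetilde\theta})^{-1}\dm x .
\end{equation}
Evaluating the kernels at $(0,0)$ and using \eqref{eq:decay}, we get
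$$
|\omega(\theta)-\omega(\widetilde\theta)|\leq C\iint\big|g(s)\wb{g(s')}-\widetilde g(s)\wb{\widetilde g(s')}\big|\dm\varpi(s)\dm\varpi(s').
$$
This proves continuity. Since $\int|g-c|\dm\varpi\leq C\int|g'|\dm\varpi$, the choice $\widetilde\theta=c$ completes the proof of \ref{den-1}. The first bound in \ref{den-2} follows from \ref{den-1} and \eqref{eq:SP}, and the second from the choice $\widetilde\theta=0$.

For \ref{den-3}, take $\widetilde\theta=c$ in \eqref{eq:difference} and substitute
$$
(I-xA_\theta)^{-1}=(I-xA_c)^{-1}+x(I-xA_\theta)^{-1}(A_\theta-A_c)(I-xA_c)^{-1}.
$$
Expand each factor $A_\theta-A_c$ using $g=c+(g-c)$. By Cauchy--Schwarz,
$$
|g(s)-c|\leq Ce^{\eps|s|}\Big(\int|g'|^2\dm\varpi\Big)^{1/2}.
$$
So, by \eqref{eq:decay}, every term with at least two factors $g-c$ or $\wb{g-c}$ is $O(\int|g'|^2\dm\varpi)$. The terms with one such factor have the stated form. Their coefficients are built from the kernels of $C_{\pm\beta}$ and $(I-x|c|^2A_1)^{-1}$, which are real when $\beta$ is real. Differentiating in $|c|^2$ only inserts further kernels of the same kind, so the bounds on $Q_i$ follow from \eqref{eq:decay}.

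For \ref{den-4}, take $\widetilde\theta=1$ and recall that $\omega(1)=0$. Replacing both inverses in \eqref{eq:difference} by $I$ gives $(A_1-A_\theta)(0,0)$, which is the main term. By \eqref{eq:decay} the remaining terms are at most
$$
C|\kappa|^2\iint|1-g(s)\wb{g(s')}|\dm\varpi(s)\dm\varpi(s').
$$
The integrand is at most $1-|c|^2+|g(s)-c|+|g(s')-c|$, and we conclude using \eqref{eq:SP}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The linear terms in Lemma \ref{lem:density}\ref{den-3} are handled by cancellation. What we need is a paraproduct estimate in the spirit of Coifman and Meyer \cite{CM}.

\begin{lemma}\label{lem:paraproduct}
Let $h$ be Lipschitz on $\wb\D$. Then for every finite Blaschke product $B$,
$$
\int_\T\Big|\int_0^1h(B(rt))\,\partial_rB(rt)\dm r\Big|\dm t\leq C .
$$
\end{lemma}

\begin{proof}
Put $F(x,y)=B(e^{ix-y})$ and $H=h\circ F$. All double integrals below are over $(\R/2\pi\mathbb Z)\times(0,\infty)$. By Cauchy's estimate and Parseval's identity,
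$$
y|\nabla F|\leq C,\qquad\iint\big(y|\nabla F|^2+y^3|\nabla^2F|^2\big)\leq C .
$$
By duality it is enough to bound $\iint fH\,\partial_yF$ for trigonometric polynomials $f(x)$ with $|f|\leq1$. Write $f=f_1+y\,\partial_xf_2$, where
$$
f_1=\sum_k\wh f(k)e^{-k^2y^2}e^{ikx},\qquad f_2=\sum_{k\neq0}\wh f(k)\frac{1-e^{-k^2y^2}}{iky}e^{ikx}.
$$
Then $|f_1|\leq1$, and Parseval's identity gives $\iint(y|\nabla f_1|^2+y^{-1}|f_2|^2)\leq C$.

As $F$ is harmonic, $\partial_yF=\operatorname{div}(y\nabla F)$. Integrating by parts,
$$
\iint fH\,\partial_yF=-\iint y\,\nabla(f_1H)\cdot\nabla F-\iint y\,f_2\,\partial_x(H\,\partial_yF).
$$
The first integrand on the right is at most $Cy(|\nabla f_1|+|\nabla F|)|\nabla F|$ in modulus. The second is at most $C|f_2|(|\nabla F|+y|\nabla^2F|)$. Cauchy--Schwarz bounds both integrals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove an exact formula. By \S\ref{subsec:conv} we have $[1_+,A_\theta]\equiv0$, and hence
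$$
[1_+,Y_\theta]=-\int_0^1(I-xA_\theta)^{-1}[1_+,A_\theta](I-xA_\theta)^{-1}\dm x\equiv0 .
$$
Thus $Y_\theta\equiv1_+Y_\theta1_++1_-Y_\theta1_-$. Exponentiating gives $\exp(Y_\theta^+)\equiv I-A_\theta^+$.

Let $Y_{j,\theta}=\log(I-A_{j,\theta})$ and $\bY_\theta=0\oplus\bigoplus_jY_{j,\theta}^+$. Lemma \ref{lem:radial}\ref{rad-3} shows that
$$
\Phi_\theta:=e^{-\bY_\theta}(I-\bA_\theta)\equiv I .
$$
Since $\Phi_1$ is invertible, we may define
$$
\calE_\varphi(\theta)=\det\Phi_\theta/\det\Phi_1 .
$$
This function is continuous on $\calS$, and $\calE_\varphi(0)\neq0$ because $\Phi_0=I$. If $\varphi$ is sectorial, it has no zeros by Lemma \ref{lem:radial}\ref{rad-2}.

For a finite Blaschke product $B$, the operator $A_{j,B}-A_{j,1}$ has finite rank. By \eqref{eq:difference}, $Y^+_{j,B}-Y^+_{j,1}$ is trace class, and its trace is the integral of its kernel along the diagonal. By translation invariance, the value of this kernel at $(s,s)$ is $\omega_{\alpha_j,\beta_j}(B_{t_j,s})$. Now take determinants in
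$$
\Phi_B=\big(e^{-\bY_B}e^{\bY_1}\big)\,\Phi_1\,\big[(I-\bA_1)^{-1}(I-\bA_B)\big].
$$
The first factor has determinant $e^{-\Tr(\bY_B-\bY_1)}$. Using Lemma \ref{lem:radial}\ref{rad-1}, we obtain
\begin{equation}\label{eq:exact}
D_B(\varphi)=\calE_\varphi(B)\prod_{j=1}^m\exp\int_0^\infty\omega_{\alpha_j,\beta_j}(B_{t_j,s})\dm s .
\end{equation}

Let $g$ be the profile of $B_{t,0}$. The formula in the theorem holds with
$$
R(B,t)=\int_0^\infty\big[\omega(B_{t,s})-\omega(g(s))\big]\dm s .
$$
We have $\int_0^\infty|g'|=v_B(t)$, and $|g'|\leq\frac12$ on $\R$. So Lemma \ref{lem:density}\ref{den-1} gives the first bound in \eqref{eq:remainder}.

For the second we use Lemma \ref{lem:density}\ref{den-3}. Its error term contributes $O(1+\int_0^\infty|g'|^2)$ to $R$. With $h(c,v)=\wb c\,Q_1(|c|^2,v)$, the first linear term contributes
$$
\int_\R\int_0^v\int_0^\infty h(g(s),v)\,g'(s+v')\dm s\dm v'\dm v .
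$$
In the innermost integral, replace $g(s)$ by $g(s+v')$. By Cauchy--Schwarz, this changes it by at most $Ce^{-\eps|v|}|v|\int_{-|v|}^\infty|g'|^2$. The new integral differs from $\int_0^\infty h(g,v)g'\dm s$ by $O(|v|e^{-\eps|v|})$. The second linear term is treated in the same way. Therefore
\begin{equation}\label{eq:linear}
R(B,t)=\int_0^\infty\Big[q_1(|g|^2)\,\wb gg'+q_2(|g|^2)\,g\wb{g'}\Big]\dm s+O\Big(1+\int_0^\infty|g'|^2\dm s\Big),
\end{equation}
where the functions $q_i(x)=\int_\R vQ_i(x,v)\dm v$ are Lipschitz.

The first integral in \eqref{eq:linear} is bounded in $L^1(\dm t)$, by Lemma \ref{lem:paraproduct} and its complex conjugate. Finally,
$$
\int_\T\int_0^\infty|g'|^2\dm s\dm t=\int_\T\int_0^1|B'(rt)|^2\,\frac{1-r^2}2\dm r\dm t=\sum_{k\geq1}\frac{k^2|\wh B(k)|^2}{4k^2-1}\leq\frac13 .
$$
This completes the proof.
\end{proof}

\begin{remark}\label{rem:uniform}
For sectorial $\varphi$ we have shown that $\norm{\Phi_\theta^{\pm1}-I}_{\bS_1}\leq C$, and hence that $\big|\log|\calE_\varphi|\big|\leq C$ on $\calS$. This constant, like the others above, depends only on the points $t_j$, the break points and piecewise $C^3$ norm of $V$, a compact set of admissible pairs containing the $(\alpha_j,\beta_j)$, and the constant in the definition of sectoriality.
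\end{remark}

\subsection{Proof of Theorem \ref{thm:trace}}

Define $e_f(B)$ by the formula in the theorem. It is linear in $f$ and vanishes on constants. Note that the spectrum of $T_B(\varphi)$ lies in $\conv\calR(\varphi)$.

For $w\notin\conv\calR(\varphi)$, let $f_w$ be a branch of $\log(w-\cdot)$ on $\conv\calR(\varphi)$. Then $w-\varphi$ is a sectorial Fisher--Hartwig symbol with logarithm $f_w\circ\varphi$ and with parameters
$$
\alpha_j=0,\qquad2\pi i\beta_j=f_w(\varphi(t_j-))-f_w(\varphi(t_j+)).
$$
In the integral defining $U_c$, add the contributions of $x$ and $1-x$. This gives
$$
U_c\big(f_w;\varphi(t_j+),\varphi(t_j-)\big)=\int_{1/2}^1\log\big(1-4x(1-x)\sin^2\pi\beta_j\big)\rho_c(x)\dm x .
$$
The substitution $4x(1-x)=(1-c^2)/\cosh^2\pi\xi$, $\xi>0$, turns $\rho_c(x)\dm x$ into $\dm\xi/\pi$. By \eqref{eq:integral}, the integral equals $\Omega_{0,\beta_j}(c)$. Theorem \ref{thm:main} now yields
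\begin{equation}\label{eq:real-part}
\Re e_{f_w}(B)=\log|\calE_{w-\varphi}(B)|+\sum_j\Re R_{0,\beta_j}(B,t_j).
\end{equation}

The function $w\mapsto e_{f_w}(B)$ is single-valued and analytic off $\conv\calR(\varphi)$. By Cauchy's formula,
$$
e_f(B)=\frac1{2\pi i}\oint f(w)\,\partial_we_{f_w}(B)\dm w
$$
for a contour surrounding $\conv\calR(\varphi)$. Let $\mathcal O$ be a compact neighbourhood of the contour which is disjoint from $\conv\calR(\varphi)$. The derivative of an analytic function is controlled by the area integral of the modulus of its real part, so
$$
|e_f(B)|\leq C\int_{\mathcal O}|\Re e_{f_w}(B)|\dm A(w).
$$
By Remark \ref{rem:uniform}, our estimates for the terms in \eqref{eq:real-part} are uniform for $w\in\mathcal O$. Since $R(B(\tau\,\cdot),t)=R(B,\tau t)$, both assertions follow from \eqref{eq:remainder} and Fubini's theorem. \qed

\subsection{Proof of Theorem \ref{thm:exponents}}

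Let $g_N$ be the profile of $(B_N)_{t,0}$. Write $L_N=L_{B_N}(t)$, and let $M_N$ be the integral in \ref{ex-2}. The symbol $\varphi_{\alpha,\beta,t}$ is sectorial, so the factor $\calE$ contributes only $O(1)$ to $\log|D_{B_N}|$. The implication \ref{ex-3}$\Longrightarrow$\ref{ex-1} is trivial.

\ref{ex-2}$\Longrightarrow$\ref{ex-3}.
We claim that for each $\delta>0$ and every profile $g$,
$$
|g'(0)|\leq\delta(1-|g(0)|^2)+C_\delta\int_0^1|g|^2(1-|g|^2)\dm s .
$$
If $|g(0)|\geq\frac34$, this follows from \eqref{eq:SP}. On the compact subset of $\calS$ where $|g(0)|\leq\frac34$ and $|g'(0)|\geq\delta(1-|g(0)|^2)$, the integral is continuous and positive, hence bounded below. This proves the claim.

Integrating the claim over translates of $g_N$ gives $v_{B_N}(t)\leq\delta L_N+C_\delta M_N$. Thus $v_{B_N}(t)=o(L_N)$. In addition,
$$
|\Omega_{\alpha,\beta}(c)-(\alpha^2-\beta^2)(1-c^2)|\leq Cc^2(1-c^2),
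$$
because the difference is analytic in $c^2$ and vanishes at $0$ and $1$. Now \ref{ex-3} follows from Theorem \ref{thm:main}.

\ref{ex-1}$\Longrightarrow$\ref{ex-2}.
We only need real $\beta$. Put
$$
\Delta_N(v)=\frac12\int_0^\infty|g_N(s+v)-g_N(s)|^2\dm s .
$$
For complex numbers $x,y$ we have $2\Re(1-x\wb y)=(1-|x|^2)+(1-|y|^2)+|x-y|^2$. Hence \eqref{eq:exact} and Lemma \ref{lem:density}\ref{den-4} give
\begin{equation}\label{eq:small}
\log|D_{B_N}(\varphi_{\alpha,\beta,t})|=\kappa\int_\R w_\beta(v)\big(L_N+\Delta_N(v)\big)\dm v+O(1+\kappa^2L_N).
\end{equation}
We have $\Delta_N(0)=0$, and $|\Delta_N'(v)|\leq L_N+|v|$ by \eqref{eq:SP}. Taking $\beta=0$ and $\alpha$ small in \eqref{eq:small} therefore shows that $\log n_N\asymp L_N$.

It suffices to prove \ref{ex-2} along some subsequence of any given subsequence. So we may assume that $\log n_N/L_N\to\lambda$ and that $\Delta_N/L_N\to\Delta$ locally uniformly, where $0\leq\Delta(v)\leq|v|$. Then \eqref{eq:small} gives
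$$
\lambda(\alpha^2-\beta^2)=\kappa\int_\R w_\beta(1+\Delta)\dm v+O(\kappa^2).
$$
Lemma \ref{lem:density}\ref{den-4} with $\theta=0$ shows that $\alpha^2-\beta^2=\kappa\int w_\beta+O(\kappa^2)$. Divide by $\kappa$ and let $\alpha\to\beta$. We find that
$$
\int_\R w_\beta(v)\big(1+\Delta(v)-\lambda\big)\dm v=0\qquad\text{for all }\beta\in(-\tfrac12,\tfrac12).
$$
By uniqueness for the Laplace transform, $1+\Delta=\lambda$ on $\R$. Since $\Delta(0)=0$, we get $\lambda=1$ and $\Delta=0$.

For $0<v<1$, Taylor's formula and \eqref{eq:SP} give
$$
\int_0^\infty|g_N'|^2\dm s\leq Cv^{-2}\Delta_N(v)+Cv^2L_N ,
$$
so the left hand side is $o(L_N)$. The functions $q_i$ in \eqref{eq:linear} are real. The real part of the first integrand there is thus the derivative of a bounded function of $|g_N|^2$. Hence $\Re R(B_N,t)=o(L_N)$.

Now take $\alpha=\frac14$ and $\beta=0$. Since $\lambda=1$, Theorem \ref{thm:main} gives
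$$
\int_0^\infty\big[\Omega_{\alpha,0}(|g_N|)-\alpha^2(1-|g_N|^2)\big]\dm s=o(L_N).
$$
Write $\pi^{-2}\arcsin^2(c\sin\pi\alpha)=\sum_{k\geq1}d_kc^{2k}$. All the $d_k$ are positive and their sum is $\alpha^2$. Consequently,
$$
\Omega_{\alpha,0}(c)-\alpha^2(1-c^2)=\sum_{k\geq1}d_k(c^2-c^{2k})\geq d_2\,c^2(1-c^2).
$$
We conclude that $M_N=o(L_N)$. \qed

\begin{remark}\label{rem:sharp}
Let $B_N$ have zeros $1-2^{-k}$, $0\leq k<N$, and take $t=1$. These points form an interpolating sequence, so $|g_N'|$ is bounded below at each zero. It follows that $L_N$, $v_{B_N}(1)$ and $\int w_0\Delta_N$ are all of order $N$. We also have $\Omega_{\alpha,0}(c)=(1-c^2)(\kappa\int w_0+O(\kappa^2))$. So \eqref{eq:small} shows that $R_{\alpha,0}(B_N,1)$ is of order $N$ for small $\alpha\neq0$. At such points one must use \eqref{eq:exact} in place of the explicit formula.
\end{remark}

\subsection{Proof of Theorem \ref{thm:constant}}

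By \eqref{eq:profile}, every limit point of $\{B_N\}$ in $\calS$ vanishes on a radius. Hence $B_N\to0$ and $\calE_\varphi(B_N)\to\calE_\varphi(0)$.

Fix $j$. Write $t=t_j$, $n=n_{N,j}$ and $\omega=\omega_{\alpha_j,\beta_j}$, and let $g_N$ be the profile of $(B_N)_{t,0}$. Then
\begin{multline}\label{eq:window}
\int_0^\infty\omega\big((B_N)_{t,s}\big)\dm s-\omega(0)\log n\\
=\int_{-\log n}^\infty\Big[\omega\big((B_N)_{t,s+\log n}\big)-\omega(0)1_-(s)\Big]\dm s .
\end{multline}
We show that this has a limit which does not depend on the sequence $\{B_N\}$.

Let $\Theta(z)=\exp(-2\frac{1-z}{1+z})$, and let $\theta$ be a limit point of $(B_N)_{t,\log n}$. By \eqref{eq:profile}, $|\theta|=\Theta$ on $(-1,1)$. Hence $\theta(z)\wb{\theta(\wb z)}=\Theta(z)^2$ on $\D$, and $\theta$ is an inner divisor of $\Theta^2$. So $\theta$ is a unimodular constant times a power of $\Theta$, and the power must be $1$. As $\omega$ is continuous and unchanged by unimodular factors, the integrand on the right of \eqref{eq:window} tends pointwise to $\omega(\Theta_{1,s})-\omega(0)1_-(s)$.

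By Lemma \ref{lem:density}\ref{den-2}, for $s<0$ the modulus of this integrand is at most
$$
C\int|g_N(s+\log n+v)|^2\dm\varpi(v).
$$
For $s>0$ the same holds with $1-|g_N|^2$ in place of $|g_N|^2$. In these majorants, replace $|g_N(s)|^2$ by $h_n(s)=1_+(s)\tanh^{2n}\frac s2$. This changes them by $o(1)$ in $L^1(-\log n,\infty)$: for positive arguments use \eqref{eq:profile}, and for negative arguments use $B_N\to0$. Since
$$
h_n(s+\log n)\leq e^s,\qquad1-h_n(s+\log n)\leq4e^{-s},
$$
the new majorants are at most $Ce^{-\eps|s|}$. So we may pass to the limit under the integral in \eqref{eq:window}.

It now follows from \eqref{eq:exact} that $D_{B_N}(\varphi)\prod_jn_{N,j}^{\beta_j^2-\alpha_j^2}$ tends to a non-zero limit depending only on $\varphi$. Taking $B_N=z^N$ and applying Theorem \ref{thm:FH} identifies this limit as $E(\varphi)$. \qed

\subsection{Proof of Proposition \ref{prop:example}}

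Put $c_k=(1-1/k)^d$. The $k^{\mathrm{th}}$ group of zeros gives the factor $(z^{2^k}-c_k)/(1-c_kz^{2^k})$. Since $\prod c_k=0$, the Blaschke condition fails.

Suppose that $B_N$ contains the groups $2,\dots,n$ and part of the next one, so that $\log N\sim n\log2$. Write $r=\exp(-2^{-l})$. Then $\dm\ell(r)=(\log2+o(1))\dm l$ as $l\to\infty$.

Take $l=xn$ with $0<x<1$. On the circle $|z|=r$, the product of the complete factors with $k>l+\sqrt n$ has modulus $(1+o(1))\prod c_k$, which tends to $x^d$. By Jensen's formula, the mean over this circle of minus the logarithm of the modulus of the $k^{\mathrm{th}}$ factor is $\min(-\log c_k,2^{k-l})$. The sum of these means over the remaining factors, including the incomplete one, is $o(1)$. Hence $|B_N(rt)|\to x^d$ in measure on $\T$.

For $l>n$, Jensen's formula gives
$$
\int_\T(1-|B_N(rt)|^2)\dm t\leq2N2^{-l}\leq C2^{n-l}.
$$
So this range contributes $O(1)$ in $L^1(\dm t)$ to the integral in Theorem \ref{thm:main}, as does the range $l<0$. By dominated convergence,
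$$
\frac1{\log N}\int_0^1\Omega_{\alpha,\beta}\big(|B_N(rt)|\big)\dm\ell(r)\to\int_0^1\Omega_{\alpha,\beta}(x^d)\dm x\quad\text{in }L^1(\dm t).
$$
By rotation, $\log|\calE_{\varphi_{\alpha,\beta,t}}|$ is bounded uniformly in $t$. The proposition now follows from Theorem \ref{thm:main} and the second bound in \eqref{eq:remainder}. \qed

\end{document}
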